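\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title[The Soap Bubble Theorem and Serrin's problem]{The Soap Bubble Theorem and Serrin's problem:\\ an elementary proof of quantitative symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Poggesi's stability estimates for Serrin's problem and for Alexandrov's Soap Bubble Theorem, with the same hypotheses, exponents and dependence of the constants. After the two known integral identities, it uses only the maximum principle, the mean value property and Taylor's formula. No Poincar\'e, Hardy, Sobolev or trace inequality enters the estimates.
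\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems single out the ball among bounded domains $\Om\subset\mathbb R^N$, $N\ge2$, with boundary $\Ga$ of class $C^2$. By Alexandrov's theorem \cite{Al}, $\Om$ is a ball if the mean curvature $H$ of $\Ga$ is constant. By Serrin's theorem \cite{Se}, $\Om$ is a ball if the solution of
\begin{equation}\label{torsion}
\Delta u=N\ \text{ in }\Om,\qquad u=0\ \text{ on }\Ga
\end{equation}
has constant outward normal derivative $u_\nu$. The constant values of $u_\nu$ and $H$ can only be
\[
R=\frac{N|\Om|}{|\Ga|}\qquad\text{and}\qquad H_0=\frac1R .
\]

\medskip
\noindent{\bf Stability results.}
Let $z\in\Om$ be a critical point of $u$, and let $\rho_i$ and $\rho_e$ be the least and the greatest distance from $z$ to a point of $\Ga$. The main results of Poggesi's thesis \cite[Theorems 4.2 and 4.9]{Po}, published with Magnanini in \cite{MP3}, are
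\begin{align}
\rho_e-\rho_i&\le C\,\|u_\nu-R\|_{2,\Ga}^{\tau_N},\label{serrin}\\
\rho_e-\rho_i&\le C\,\|H_0-H\|_{2,\Ga}^{\tau_N}.\label{sbt}
\end{align}
In \eqref{serrin}, $\tau_2=1$, $\tau_3$ is any number in $(0,1)$, and $\tau_N=2/(N-1)$ for $N\ge4$. In \eqref{sbt}, $\tau_2=\tau_3=1$, $\tau_4$ is any number in $(0,1)$, and $\tau_N=2/(N-2)$ for $N\ge5$. The constants depend on $N$, $\tau_N$, the diameter of $\Om$, the radii of the uniform sphere conditions, and the distance from $z$ to $\Ga$. We reprove these results in full as Theorems \ref{thm:serrin} and \ref{thm:sbt}.

Earlier estimates were obtained by moving planes \cite{ABR,CMV,CV} and by integral identities \cite{BNST,Fe,MP1,MP2}, the latter following Weinberger \cite{We} and Reilly \cite{Re}. The proof in \cite{Po,MP3} rests on the weighted Poincar\'e and Sobolev--Poincar\'e inequalities of \cite{BS,HS}, the Sobolev embedding, an $L^p$ bound for the oscillation of harmonic functions, and a trace inequality adapted from \cite{Fe}. A second proof \cite{MP4} improves the exponents by interpolation on cones, and retains the weighted Poincar\'e and trace inequalities. The optimal exponents in \eqref{sbt} were found in \cite{GP} by combining estimates of this kind with an analysis of nearly spherical sets. We do not reprove that sharper result.

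\medskip
\noindent{\bf The idea of the proof.}
As in \cite{MP1,MP2}, consider $q=|x-z|^2/2$ and the harmonic function $h=q-u$. Its oscillation is $\omega=(\rho_e^2-\rho_i^2)/2$. Let $\ve$ be the norm on the right of \eqref{serrin} or \eqref{sbt}, and let $I$ be the integral of $(-u)|\na^2h|^2$ or of $|\na^2h|^2$, respectively. The proofs in \cite{Po,MP3,MP4} establish $I\le C\ve^2$, and this is where they need the trace inequality. We bypass that estimate by two observations.

First, the interior sphere condition alone gives $|q_\nu-R|\le C\omega$. With this, the integral identities immediately yield
\[
I\le C\,\ve\,(\ve+\omega).
\]
Secondly, a barrier shows that half of the oscillation of $h$ is still present at distance $c\sqrt\omega$ from $\Ga$. At that distance the mean value property controls $\na^2h$, and two integrations give
\[
\omega^{1+1/\tau_N}\le C\,I .
\]
Either $\omega\le\ve$, or we can cancel a factor $\omega$ between these two inequalities. In both cases $\omega\le C\ve^{\tau_N}$.

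The integral identities and the bounds of Lemma \ref{lem:torsion} are due to Magnanini and Poggesi \cite{MP1,MP2}; we include short proofs. The device of moving inward from the extremal points of $h$ comes from \cite[Lemma 3.3]{MP1}, and the barrier is the usual one for an exterior sphere. Touching balls are used in \cite{CV} to control the normal of a surface lying in a thin annulus. For a related Neumann problem in planar convex domains, \cite{LXY} controls the normal derivative of a harmonic remainder by the radial defect, which is close in spirit to our first observation. What we add is the pair of inequalities above, and the fact that together they give exactly the exponents of \cite{Po}.

\medskip
\noindent{\bf Plan of the work.}
Section \ref{sec:id} contains the identities and Section \ref{sec:est} the pointwise estimates. In Section \ref{sec:stab} we deduce \eqref{serrin} and \eqref{sbt}, and then record some by-products.

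\section{Integral identities}\label{sec:id}

Throughout, $\Om$ is a bounded connected open set with $C^2$ boundary $\Ga$ and outward unit normal $\nu$. We normalize $H$ to be $1$ on the unit sphere, and write $\delta_\Ga(x)$ for the distance from $x$ to $\Ga$. The solution of \eqref{torsion} belongs to $W^{2,p}(\Om)$ for every $p<\infty$ \cite[Theorem 9.15]{GT}, and hence to $C^{1,1/2}(\overline\Om)$. This regularity is used only qualitatively.

We fix a critical point $z\in\Om$ of $u$, for instance a minimum point, take it as the origin, and set
\[
q=\tfrac12|x|^2,\qquad h=q-u .
\]
Then $h$ is harmonic, $\na h(0)=0$, and $h=q$ on $\Ga$. By the divergence theorem, both $u_\nu$ and $q_\nu=x\cdot\nu$ have mean value $R$ on $\Ga$.

\begin{thm}[Identity for Serrin's problem, \cite{MP2}]
We have
\begin{equation}\label{id-serrin}
\int_\Om(-u)\,|\na^2h|^2\,dx=\frac12\int_\Ga(u_\nu^2-R^2)(u_\nu-q_\nu)\,dS .
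\end{equation}
\end{thm}

\begin{proof}
The matrix $A=\na^2h=\mathrm{Id}-\na^2u$ has zero trace and divergence-free rows. Hence
\begin{align*}
\dv(u\,A\na u+Nu\na h)&=-u|A|^2+A\na u\cdot\na u+N\,\na u\cdot\na h,\\
\dv\bigl(\tfrac12(|\na u|^2+R^2)\na h\bigr)&=\na^2u\,\na u\cdot\na h,\\
\dv\bigl((\na u\cdot\na h)\na u\bigr)&=A\na u\cdot\na u+\na^2u\,\na u\cdot\na h+N\,\na u\cdot\na h .
\end{align*}
Let $X$ be the sum of the first two fields minus the third, so that $\dv X=-u|A|^2\ge0$. Since $h\in C^{1,1/2}(\overline\Om)$ is harmonic, $A=O(\delta_\Ga^{-1/2})$, and so $uA\to0$ at $\Ga$. Thus $X$ is continuous up to $\Ga$, where $\na u=u_\nu\nu$ gives $X\cdot\nu=\frac12(R^2-u_\nu^2)h_\nu$. Integrate over $\{\delta_\Ga>s\}$ and let $s\to0$.
\end{proof}

For the second identity we recall the classical formulas of Minkowski and Reilly:
\[
\int_\Ga Hq_\nu\,dS=|\Ga|,\qquad
\int_\Om\bigl\{(\Delta w)^2-|\na^2w|^2\bigr\}\,dx=(N-1)\int_\Ga Hw_\nu^2\,dS .
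\]
The first is the integral over $\Ga$ of $\Delta_\Ga q=(N-1)(1-Hq_\nu)$. The second is the divergence theorem for $\Delta w\,\na w-\na^2w\,\na w$, together with $\Delta w=w_{\nu\nu}+(N-1)Hw_\nu$ on $\Ga$. It holds in bounded $C^2$ domains for all $w\in W^{2,2}(\Om)\cap W^{1,2}_0(\Om)$; see \cite{Re} and \cite[Theorem 3.1.1.1]{Gr}.

\begin{thm}[Identity for the Soap Bubble Theorem, \cite{MP1,MP2}]
We have
\begin{equation}\label{id-sbt}
\frac1{N-1}\int_\Om|\na^2h|^2\,dx+\frac1R\int_\Ga(u_\nu-R)^2\,dS=\int_\Ga(H_0-H)(u_\nu^2-Rq_\nu)\,dS .
\end{equation}
\end{thm}

\begin{proof}
As $|\na^2u|^2=N+|\na^2h|^2$, Reilly's formula shows that the first term equals $N|\Om|-\int_\Ga Hu_\nu^2\,dS$. The second equals $H_0\int_\Ga u_\nu^2\,dS-N|\Om|$. Finally, $\int_\Ga(H_0-H)q_\nu\,dS=0$ by Minkowski's formula.
\end{proof}

\section{Pointwise estimates for harmonic functions}\label{sec:est}

Let $d_\Om$ be the diameter of $\Om$, and let $r_i$ and $r_e$ be the radii of the uniform interior and exterior sphere conditions. Set
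\[
r=\tfrac12\min\{r_i,r_e,\delta_\Ga(z)\},\qquad K=d_\Om^2/r^2 .
\]
The letter $C$ denotes positive constants that depend only on $N$, $d_\Om$, $r$, and on the exponents $n$ and $\theta$ where these appear.

For $p\in\Ga$ we write $p_s=p-s\nu(p)$. The ball of radius $2r$ centered at $p_{2r}$ lies inside $\Om$, and the one centered at $p_{-2r}$ lies outside. Hence $d_\Om\ge4r$ and $\delta_\Ga(p_s)=s$ for $0\le s\le2r$. Expanding $|x-p_{\pm2r}|^2\ge4r^2$ gives
\begin{equation}\label{flat}
|(x-p)\cdot\nu(p)|\le\frac{|x-p|^2}{4r}\qquad\text{for }x,p\in\Ga .
\end{equation}
By the maximum principle, the oscillation of $h$ on $\overline\Om$ is $\omega=\frac12(\rho_e^2-\rho_i^2)$. Since $\rho_i\ge2r$,
\begin{equation}\label{omega}
2r\,(\rho_e-\rho_i)\le\omega\le d_\Om^2 .
\end{equation}

\subsection{Estimates from touching balls}

\begin{lem}\label{lem:support}
On $\Ga$ we have $0\le\rho_e-q_\nu\le\omega/r$, and hence $|q_\nu-R|\le\omega/r$.
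\end{lem}

\begin{proof}
Let $p\in\Ga$. Clearly $q_\nu(p)\le\rho_e$. Since $B_r(p_r)\subset\Om\subset B_{\rho_e}(0)$, we have $|p-r\nu(p)|\le\rho_e-r$. Squaring gives
\[
2r\,(\rho_e-q_\nu(p))\le\rho_e^2-|p|^2\le2\omega .
\]
The last assertion holds because $R$ is the mean value of $q_\nu$.
\end{proof}

\begin{lem}[A barrier]\label{lem:barrier}
Let $p\in\Ga$ and $0<t\le r$. If $v\in C(\overline\Om)$ is harmonic in $\Om$ and $v(x)\le K\min\{t^2,|x-p|^2\}$ on $\Ga$, then
\[
v(p_s)\le3NK\,t\,s\qquad\text{for }0\le s\le r .
\]
\end{lem}

\begin{proof}
Put $y=p+t\nu(p)\notin\overline\Om$. The function $b(x)=1-(t/|x-y|)^N$ is superharmonic in $\Om$. For $x\in\Ga$, \eqref{flat} gives $|x-y|^2\ge t^2+\frac12|x-p|^2$, so that
\[
b(x)\ge1-\frac{t^2}{|x-y|^2}\ge\frac{|x-p|^2}{2t^2+|x-p|^2}\ge\frac{\min\{t^2,|x-p|^2\}}{3t^2}.
\]
By the maximum principle, $v\le3Kt^2b$ in $\Om$. Finally, $b(p_s)=1-(1+s/t)^{-N}\le Ns/t$.
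\end{proof}

\begin{lem}\label{lem:torsion}
We have $-u\ge r\,\delta_\Ga$ in $\Om$ and $r\le u_\nu\le3NKr$ on $\Ga$. In particular, $r\le R\le C$ and $|\Ga|\le C$.
\end{lem}

\begin{proof}
Each $x\in\Om$ lies in a ball $B_\rho(c)\subset\Om$ with $\rho\ge2r$ and $\rho-|x-c|=\delta_\Ga(x)$. Indeed, take $c=x$ if $\delta_\Ga(x)\ge2r$, and otherwise take $c=p_{2r}$ with $p\in\Ga$ nearest to $x$. Comparison in this ball gives $-u(x)\ge\frac12(\rho^2-|x-c|^2)\ge r\,\delta_\Ga(x)$. It follows that $u_\nu\ge r$.

For $p\in\Ga$, Lemma \ref{lem:barrier} applies to $v=\frac12|x-p|^2-u$ with $t=r$. It gives $-u(p_s)\le3NKrs$, so $u_\nu(p)\le3NKr$. The last assertions follow since $R=N|\Om|/|\Ga|$ is the mean value of $u_\nu$.
\end{proof}

\subsection{The oscillation of $h=q-u$}

The function $|\na^2h|^2$ is subharmonic. On the ball with center $x$ and radius $\delta_\Ga(x)/2$ we have $-u\ge r\,\delta_\Ga(x)/2$ by Lemma \ref{lem:torsion}. The mean value inequality on that ball therefore gives
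\begin{equation}\label{mean}
|\na^2h(x)|^2\le\frac{C}{\delta_\Ga(x)^{N}}\int_\Om|\na^2h|^2\,dy,\qquad
|\na^2h(x)|^2\le\frac{C}{\delta_\Ga(x)^{N+1}}\int_\Om(-u)|\na^2h|^2\,dy .
\end{equation}
The next theorem turns either bound into an estimate for $\omega$.

\begin{thm}\label{thm:osc}
Let $n>0$, $n\ne4$, and $I\ge0$. If $|\na^2h|^2\le I\,\delta_\Ga^{-n}$ in $\Om$, then
\[
\omega^{\max\{2,\,n/2\}}\le C\,I .
\]
\end{thm}

\begin{proof}
We may assume $\omega>0$.

\smallskip
\emph{Step 1: half of the oscillation remains at depth $c\sqrt\omega$.}
Let $p\in\Ga$ be a maximum or minimum point of $h$ in $\overline\Om$. Then $v=|h-h(p)|$ is harmonic and $v\le\omega$. Since $p$ is an extremal point of $|x|^2$ on $\Ga$, the vector $p$ is parallel to $\nu(p)$. Thus, by \eqref{flat},
\[
v(x)=\bigl|\tfrac12|x-p|^2+p\cdot(x-p)\bigr|\le\Bigl(\frac12+\frac{d_\Om}{4r}\Bigr)|x-p|^2\le K|x-p|^2\qquad\text{on }\Ga .
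\]
So Lemma \ref{lem:barrier} applies with $t=\sqrt{\omega/K}\le r$. At depth $\sigma=t/(12N)$ it gives $v(p_\sigma)\le\omega/4$. Using this for a maximum point $p$ and a minimum point $p'$, we get
\begin{equation}\label{half}
h(p_\sigma)-h(p'_\sigma)\ge\omega/2 .
\end{equation}

\smallskip
\emph{Step 2: the estimate away from the boundary.}
The set $\Om_r=\{x\in\Om:\delta_\Ga(x)\ge r\}$ contains $0$ and is connected. Indeed, by the interior sphere condition, a point $x\in\Om$ with $\delta_\Ga(x)\le r$ has a unique nearest point $p\in\Ga$, which therefore depends continuously on $x$. Sending such $x$ to $p_r$ retracts $\Om$ onto $\Om_r$.

Cover $\Om_r$ by at most $C$ balls of radius $r/4$ centered in $\Om_r$. By connectedness, each $y\in\Om_r$ is joined to $0$ by a polygonal path of length at most $C$ within these balls. There $\delta_\Ga\ge r/2$, so $|\na^2h|\le C\sqrt I$. Since $\na h(0)=0$, two integrations along the path give
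\[
|\na h(y)|+|h(y)-h(0)|\le C\sqrt I\qquad\text{for }y\in\Om_r .
\]

\smallskip
\emph{Step 3: integration along the normal.}
For any $p\in\Ga$, Taylor's formula for $s\mapsto h(p_s)$ at $s=r$ and Step 2 yield
\begin{equation}\label{taylor}
|h(p_\sigma)-h(0)|\le C\sqrt I+\int_\sigma^r s\,|\na^2h(p_s)|\,ds\le C\sqrt I\,\Bigl(1+\int_\sigma^r s^{1-n/2}\,ds\Bigr).
\end{equation}
If $n<4$, the last factor is at most $C$, and \eqref{half} gives $\omega\le C\sqrt I$. If $n>4$, it is at most $C\sigma^{2-n/2}\le C\omega^{1-n/4}$, and \eqref{half} gives $\omega^{n/4}\le C\sqrt I$.
\end{proof}

\begin{cor}\label{cor:absorb}
Let $n\ge2$ be an integer, $\theta\in(0,1)$ and $\ve\ge0$. If $|\na^2h|^2\le C\ve(\ve+\omega)\,\delta_\Ga^{-n}$ in $\Om$, then $\rho_e-\rho_i\le C\ve^\tau$, where $\tau=1$ for $n\le3$, $\tau=1-\theta$ for $n=4$, and $\tau=2/(n-2)$ for $n\ge5$.
\end{cor}

\begin{proof}
If $n=4$, we replace $n$ by the larger number $2+2/(1-\theta)$, as we may since $\delta_\Ga\le d_\Om$. In every case, Theorem \ref{thm:osc} then reads
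\[
\omega^{1+1/\tau}\le C\ve(\ve+\omega).
\]
If $\omega>\ve$, this gives $\omega^{1/\tau}\le C\ve$. If $\omega\le\ve$, then $\omega\le\omega^{1-\tau}\ve^\tau\le C\ve^\tau$. We conclude by \eqref{omega}.
\end{proof}

\section{Stability results}\label{sec:stab}

\subsection{Stability for Serrin's problem}

\begin{thm}\label{thm:serrin}
Let $\Om\subset\mathbb R^N$, $N\ge2$, be a bounded domain with boundary $\Ga$ of class $C^2$, and let $z\in\Om$ be any critical point of the solution $u$ of \eqref{torsion}. Then
\[
\rho_e-\rho_i\le C\,\|u_\nu-R\|_{2,\Ga}^{\tau_N},
\]
where
\begin{enumerate}[(i)]
\item $\tau_2=1$;
\item $\tau_3=1-\theta$, for any $\theta\in(0,1)$;
\item $\tau_N=2/(N-1)$ for $N\ge4$.
\end{enumerate}
Here $C$ depends only on $N$, $r_i$, $r_e$, $d_\Om$, $\delta_\Ga(z)$, and also on $\theta$ if $N=3$.
\end{thm}

\begin{proof}
Let $\ve=\|u_\nu-R\|_{2,\Ga}$. In \eqref{id-serrin} write $u_\nu-q_\nu=(u_\nu-R)+(R-q_\nu)$. The Cauchy--Schwarz inequality and Lemmas \ref{lem:torsion} and \ref{lem:support} give
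\begin{equation}\label{upper-serrin}
\int_\Om(-u)|\na^2h|^2\,dx\le C\ve\bigl(\ve+\|q_\nu-R\|_{2,\Ga}\bigr)\le C\ve(\ve+\omega).
\end{equation}
By \eqref{mean}, Corollary \ref{cor:absorb} applies with $n=N+1$.
\end{proof}

\subsection{Stability for the Soap Bubble Theorem}

\begin{thm}\label{thm:sbt}
Let $\Om$ and $z$ be as in Theorem \ref{thm:serrin}. Then
\[
\rho_e-\rho_i\le C\,\|H_0-H\|_{2,\Ga}^{\tau_N},
\]
where
\begin{enumerate}[(i)]
\item $\tau_2=\tau_3=1$;
\item $\tau_4=1-\theta$, for any $\theta\in(0,1)$;
\item $\tau_N=2/(N-2)$ for $N\ge5$.
\end{enumerate}
Here $C$ depends only on $N$, $r_i$, $r_e$, $d_\Om$, $\delta_\Ga(z)$, and also on $\theta$ if $N=4$.
\end{thm}

\begin{proof}
Let $\ve=\|H_0-H\|_{2,\Ga}$. Since $u_\nu^2-Rq_\nu=(u_\nu+R)(u_\nu-R)+R(R-q_\nu)$, Lemma \ref{lem:torsion} bounds the right-hand side of \eqref{id-sbt} by
\[
C\ve\bigl(\|u_\nu-R\|_{2,\Ga}+\|q_\nu-R\|_{2,\Ga}\bigr)\le\frac1R\|u_\nu-R\|_{2,\Ga}^2+C\ve\bigl(\ve+\|q_\nu-R\|_{2,\Ga}\bigr).
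\]
The first term cancels with the left-hand side of \eqref{id-sbt}. With Lemma \ref{lem:support}, we obtain
\begin{equation}\label{upper-sbt}
\int_\Om|\na^2h|^2\,dx\le C\ve\bigl(\ve+\|q_\nu-R\|_{2,\Ga}\bigr)\le C\ve(\ve+\omega).
\end{equation}
By \eqref{mean}, Corollary \ref{cor:absorb} applies with $n=N$.
\end{proof}

\subsection{Related results}

The proof of \eqref{serrin} and \eqref{sbt} is complete. We end with three by-products, in which $I$ denotes the integral on the left of \eqref{upper-serrin} or \eqref{upper-sbt}.

\begin{rem}[On the constants]
If $z$ is a global minimum point of $u$, the dependence on $\delta_\Ga(z)$ can be dropped, as is known from \cite{MP4}. Indeed,
\[
\tfrac12r_i^2\le-u(z)\le\delta_\Ga(z)\max_{\overline\Om}|\na u|=\delta_\Ga(z)\max_\Ga u_\nu ,
\]
and the proof of Lemma \ref{lem:torsion} works with $\frac12\min\{r_i,r_e\}$ in place of $r$. For convex $\Om$ one may also take $r_e=\infty$.
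\end{rem}

\begin{rem}[Deviations of $L^1$ type]
Let $\eta$ be $\|u_\nu-R\|_{1,\Ga}$ or $\int_\Ga(H_0-H)^+\,dS$. The right-hand side of \eqref{id-sbt} equals $\int_\Ga(H_0-H)u_\nu^2\,dS$, so in both problems $I\le C\eta$. Theorem \ref{thm:osc} then gives $\rho_e-\rho_i\le C\eta^{\tau_N/(1+\tau_N)}$. As $\tau_N\le1$ and $\rho_e-\rho_i\le d_\Om$, this contains \cite[Theorems 4.3 and 4.11]{Po}, whose exponent is $\tau_N/2$.
\end{rem}

One further step yields the exponents obtained in \cite{MP4} for boundaries of class $C^{2,\gamma}$, without that additional regularity.

\begin{prop}
Theorem \ref{thm:serrin} holds with $\tau_N=4/(N+1)$ for $N\ge4$, and Theorem \ref{thm:sbt} holds with $\tau_N=4/N$ for $N\ge5$.
\end{prop}

\begin{proof}
It suffices to show that $\|q_\nu-R\|_{2,\Ga}\le C\sqrt I$. Then \eqref{upper-serrin} or \eqref{upper-sbt} gives $I\le C\ve^2$, and we conclude by \eqref{mean} and Theorem \ref{thm:osc}. If $\omega>r^2$, that theorem gives $I\ge1/C$ and the claim is trivial. So let $\omega\le r^2$; then $q_\nu\ge r$ by Lemma \ref{lem:support}.

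Put $f=h-h(0)$. The first inequality in \eqref{taylor} holds for all $\sigma\in(0,r)$, hence also for $\sigma=0$. The principal curvatures of $\Ga$ are at most $1/(2r)$ in modulus, so the injective map $(p,s)\mapsto p_s$ has Jacobian at least $2^{1-N}$ on $\Ga\times(0,r)$. Squaring and integrating over $\Ga$, we get
\[
\|f\|_{2,\Ga}^2\le CI+C\int_\Om\delta_\Ga|\na^2h|^2\,dx\le CI .
\]
The tangential gradient $\na_\Ga f=x-q_\nu\nu$ has tangential derivatives bounded by $C$. Integration by parts on $\Ga$ thus gives $\int_\Ga|\na_\Ga f|^4\,dS\le C\int_\Ga|f|\,|\na_\Ga f|^2\,dS$, whence $\||\na_\Ga f|^2\|_{2,\Ga}\le C\|f\|_{2,\Ga}$. With $a=\sqrt{2h(0)}=\sqrt{-2u(0)}$, we have on $\Ga$
\[
r\,|q_\nu-a|\le|q_\nu^2-a^2|=\bigl|2f-|\na_\Ga f|^2\bigr| .
\]
Since $R$ is the mean value of $q_\nu$, it follows that $\|q_\nu-R\|_{2,\Ga}\le\|q_\nu-a\|_{2,\Ga}\le C\sqrt I$.
\end{proof}

\end{document}
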